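\documentclass[11pt,letterpaper]{article}
\usepackage{amsfonts,amsmath,amssymb,amsthm,enumitem,tikz}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\renewcommand{\d}{{\rm d}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\Ga}{\Gamma}
\newcommand{\z}{\mathbb{Z}}
\newcommand{\zn}{\mathbb{Z}_n}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\wre}{\mathbin{\rm wr}}

\begin{document}

\title{Hyperbolic structures on lamplighter groups:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Balasubramanya showed that every proper subgroup of a group $G$ gives two
quasi-parabolic structures on $G\wre\z$, and that for $G=\zn$ the only other
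hyperbolic structures are one lineal structure and the trivial one. We give a
short proof of this theorem. It uses no completions and no elimination
algorithm. Once the standard facts about actions on hyperbolic spaces have been
applied, what remains is Horner's rule and the invertibility of a polynomial
with non-zero constant term in $\Fp[x]/(x^j)$.

\medskip
\textbf{MSC Subject Classification:} 20F65, 20F67, 20E08.
\end{abstract}

\section{Introduction}

A group $W$ can be made into a metric space in many ways, one for each finite
or infinite generating set, and it is natural to ask which of these spaces are
hyperbolic. Abbott, Balasubramanya and Osin \cite{ABO} organized the answers
into a poset $\cH(W)$, whose elements are called \emph{hyperbolic structures}.
By Gromov's classification, each structure is elliptic, lineal,
quasi-parabolic, or of general type (definitions are recalled in
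Section~\ref{prelims}).

Two questions were left open in \cite{ABO} about the set $\cH_{qp}(W)$ of
quasi-parabolic structures: whether it can be finite and non-empty, and whether
it can contain an uncountable chain. Balasubramanya \cite{Bal} settled both by
studying wreath products. Her theorem concerns the following poset.

\begin{defn}\label{defB}
Let $\mathbb{S}_G$ be the set of proper subgroups of a group $G$. The poset
$\cB(G)$ consists of two copies of $\mathbb{S}_G$, an element lying below both
copies, and one further element lying below that one (Figure~\ref{fig}). Each
copy is ordered by reverse inclusion, and elements of different copies are
incomparable.
\end{defn}

In \cite{Bal}, the set $\mathbb{S}_G$ is ordered by inclusion and then embedded
by order-reversing maps. We have built this reversal into the definition.

\begin{thm}[{\cite[Theorem 1.4]{Bal}}]\label{main}
Let $G$ be a group.
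\begin{itemize}[noitemsep]
\item[(1)] The poset $\cB(G)$ embeds in $\cH(G\wre\z)$. The two copies of
$\mathbb{S}_G$ are sent to quasi-parabolic structures, the element below them
to a lineal structure, and the smallest element to the trivial structure.
\item[(2)] If $G=\zn$, this embedding is onto. That is,
$\cH(\zn\wre\z)=\cB(\zn)$.
\end{itemize}
\end{thm}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.8]
\node (e) at (0,0) {trivial};
\node (l) at (0,1.3) {lineal};
\node[draw,rounded corners] (p) at (-3.2,2.8) {$\mathbb{S}_G$ (quasi-parabolic)};
\node[draw,rounded corners] (m) at (3.2,2.8) {$\mathbb{S}_G$ (quasi-parabolic)};
\draw (e)--(l);
\draw (l)--(p);
\draw (l)--(m);
\end{tikzpicture}
\caption{The poset $\cB(G)$ inside $\cH(G\wre\z)$.}
\label{fig}
\end{figure}

The answers to the two questions follow at once.

\begin{cor}[\cite{Bal}]\label{cor}
The set $\cH_{qp}(\zn\wre\z)$ has $2(\nu-1)$ elements, where $\nu$ is the number
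of positive divisors of $n$. If $F_2$ is the free group of rank two, then
$\cH_{qp}(F_2\wre\z)$ contains a copy of the power set of $\mathbb{N}$, and hence
an uncountable chain.
\end{cor}

The difficulty lies in part (2), of which we know two earlier proofs. The
original one \cite{Bal} passes to the \emph{confining subsets} of Caprace,
Cornulier, Monod and Tessera \cite{CCMT}. It classifies them by an algorithm
that cancels coefficients of Laurent polynomials, with cases depending on the
orders of those coefficients, and it treats lineal structures separately. The
second is due to Abbott, Balasubramanya and Rasmussen \cite[Section 5.1]{ABR}
and extends a method of Abbott and Rasmussen \cite{AR}. It determines the ideals
of $\zn[[x]]$ up to multiplication by $x$, and then applies
\cite[Theorem 1.1]{ABR}, a general correspondence between hyperbolic structures
and ideals in a completion. That deduction is brief, but most of the work is in
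the proof of the correspondence. More recently, Caplinger \cite{Cap} showed that
the two-branched shape of Figure~\ref{fig} occurs for a large class of groups
acting on horocyclic products. His theorem does not compute the branches.

The purpose of this paper is to prove Theorem~\ref{main} directly. We quote only
Gromov's classification, the basic properties of the Busemann pseudocharacter,
and the Morse lemma. Identify the base group of $\zn\wre\z$ with
$\zn[x^{\pm1}]$, and fix a non-trivial hyperbolic structure. The proof of (2)
has three steps.
\begin{itemize}[noitemsep]
\item Up to the symmetry $x\leftrightarrow x^{-1}$, high powers of $x$ carry
every bounded subset of the base into one fixed bounded set
(Lemma~\ref{contract}).
\item By Horner's rule, the polynomial multiples of the elements of a bounded
set again form a bounded set (Lemma~\ref{horner}).
\item Modulo a prime, the multiples of one pole of order $j$ include all poles
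of order at most $j$. An argument in the style of Nakayama's lemma then
identifies the bounded sets (Proposition~\ref{bounded}).
\end{itemize}
The last two steps replace the algorithm of \cite{Bal} and the passage through
completions in \cite{ABR}. Lineal and quasi-parabolic structures are handled
together.

Several ingredients are not new. The generating sets in
Section~\ref{general} are those of \cite{Bal}, where their relation to
Bass--Serre trees is also noted. The first step is a form of
\cite[Proposition 4.5]{CCMT}, which was adapted to lamplighter groups in
\cite{Bal}; we include a proof. The special case of the second step which says
that $\zn[x]$ is bounded appears in \cite[Section 4]{Bal}, and related
shift-and-add arguments are used in \cite{AR,ABR}. The simplification comes from
applying this step uniformly to all the elements of a bounded set, which makes
the third step possible.

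\medskip
\textbf{Organization of the paper:} Section~\ref{prelims} fixes notation and
states the facts that we quote. Part (1) of Theorem~\ref{main} is proved in
Section~\ref{general}. Part (2) and Corollary~\ref{cor} are proved in
Section~\ref{lamp}.

\section{Preliminaries}\label{prelims}

\paragraph{Comparing generating sets.}
Let $X$ generate a group $W$. We write $|g|_X$ for word length,
$\d_X(g,h)=|g^{-1}h|_X$ for the word metric, and $\Ga(W,X)$ for the Cayley
graph. A subset of $W$ is \emph{$X$-bounded} if $|\cdot|_X$ is bounded on it.
Finite unions and finite products of $X$-bounded sets are $X$-bounded.

\begin{defn}[\cite{ABO}]
For generating sets $X$ and $Y$ of $W$, write $X\preceq Y$ if $Y$ is
$X$-bounded. Let $[X]$ be the class of $X$ under the associated equivalence
relation, and let $\preccurlyeq$ be the induced order on classes. A class $[X]$
is a \emph{hyperbolic structure} if $\Ga(W,X)$ is hyperbolic, and $\cH(W)$ is
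the poset of hyperbolic structures. Its smallest element is the \emph{trivial
structure} $[W]$.
\end{defn}

\paragraph{Actions on hyperbolic spaces.}
A geodesic space $\Ga$ is \emph{$\delta$-hyperbolic} if its geodesic triangles
are $\delta$-slim. Each side of a geodesic quadrilateral then lies within
$2\delta$ of the union of the other three. We do not assume that $\Ga$ is
proper, so $\partial\Ga$ denotes the sequential boundary. Fix a base point $s$.
An isometry $g$ is \emph{loxodromic} if $i\mapsto g^is$ is a quasi-isometric
embedding of $\z$. Its attracting and repelling points are
$g^{\pm\infty}=\lim_{i\to\pm\infty}g^is$. We need two facts.
\begin{itemize}
\item[(H1)] If $g$ is loxodromic, there is $M$ such that, for all $N\ge0$, every
geodesic $[s,g^Ns]$ is at Hausdorff distance at most $M$ from
$\{s,gs,\dots,g^Ns\}$. This is the Morse lemma \cite[Theorem III.H.1.7]{BH}.
\item[(H2)] If $(u_N)$ and $(v_N)$ converge to the same boundary point, then the
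distance from $s$ to a geodesic $[u_N,v_N]$ tends to infinity. Indeed, this
distance is at least the Gromov product $(u_N|v_N)_s$.
\end{itemize}

The \emph{limit set} of an action consists of the boundary points at which an
orbit accumulates. The four types below are invariant under equivariant
quasi-isometries.

\begin{thm}[Gromov {\cite[Section 8.2]{Gro}}; see also
{\cite[Section 3]{CCMT}} and {\cite[Theorem 4.6]{ABO}}]\label{gromov}
For $[X]\in\cH(W)$, the action of $W$ on $\Ga(W,X)$ is of exactly one of the
following types.
\begin{itemize}[noitemsep]
\item \emph{Elliptic}: the graph is bounded, so $[X]=[W]$.
\item \emph{Lineal}: the limit set has two points.
\item \emph{Quasi-parabolic}: the limit set is infinite and $W$ fixes a boundary
point.
\item \emph{General type}: the limit set is infinite and $W$ fixes no boundary
point.
\end{itemize}
In the last three cases $W$ contains a loxodromic element, and in the last case
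it contains a non-abelian free subgroup.
\end{thm}

\paragraph{The Busemann pseudocharacter.}
Suppose that a group $V$ acts isometrically on a hyperbolic space $\Ga$ and
fixes $\xi\in\partial\Ga$. Choose a sequence $u_N\to\xi$ and put
\[
\beta(g)=\lim_{k\to\infty}\frac1k\,\limsup_{N\to\infty}
\bigl(\d(s,u_N)-\d(g^ks,u_N)\bigr),\qquad g\in V.
\]
This function has the following standard properties; see
\cite[Section 4.1]{Man} and \cite[Section 3, in particular Lemma 3.8]{CCMT}.
\begin{itemize}
\item[(B1)] There is $D$ such that $|\beta(gh)-\beta(g)-\beta(h)|\le D$ for all
$g,h\in V$. Also $\beta(g^k)=k\beta(g)$ for $k\in\z$, and
$|\beta(g)|\le\d(s,gs)$.
\item[(B2)] An element $g\in V$ is loxodromic if and only if $\beta(g)\ne0$. In
that case $\xi=g^{+\infty}$ if $\beta(g)>0$, and $\xi=g^{-\infty}$ if
$\beta(g)<0$.
\end{itemize}

\section{Quasi-parabolic structures on $G\wre\z$}\label{general}

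Write $W=G\wre\z=A\rtimes\langle t\rangle$. Here $A$ is the group of finitely
supported functions $\z\to G$, and $(tft^{-1})(i)=f(i-1)$. Let
$\pi\colon W\to\z$ be the homomorphism with kernel $A$ and $\pi(t)=1$. Let
$\sigma$ be the involutive automorphism of $W$ given by $\sigma(t)=t^{-1}$ and
$\sigma(f)(i)=f(-i)$. For any subgroup $H\le G$, proper or not, put
\[
Q_H=\{f\in A\mid f(i)\in H\text{ for all }i<0\},\qquad
S_H=Q_H\cup\{t^{\pm1}\},\qquad S'_H=\sigma(S_H).
\]
The subgroup $t^jQ_Ht^{-j}$ consists of the functions with values in $H$ at all
$i<j$. These subgroups cover $A$, so $S_H$ and $S'_H$ generate $W$. Note that
$S_G=S'_G$.

\begin{lem}\label{tree}
The classes $[S_H]$ and $[S'_H]$ are hyperbolic structures. They are lineal if
$H=G$ and quasi-parabolic otherwise.
\end{lem}

\begin{proof}
By symmetry it suffices to consider $S_H$. Let $T$ be the graph with vertex set
$W/Q_H$ in which $gQ_H$ is joined to $gt^{-1}Q_H$; this is the Bass--Serre tree
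of $W$ as an ascending HNN extension of $Q_H$. The graph is connected because
$S_H$ generates $W$. Regard $\pi$ as a height function on vertices. Since
$tQ_Ht^{-1}\le Q_H$, each vertex has exactly one neighbor below it, and it has
$[Q_H:tQ_Ht^{-1}]=[G:H]$ neighbors above it. A cycle could therefore have no
highest vertex, so $T$ is a tree.

The map $g\mapsto gQ_H$ is equivariant and onto, and
\[
\d_T(gQ_H,hQ_H)\le\d_{S_H}(g,h)\le2\,\d_T(gQ_H,hQ_H)+1,
\]
so it is a quasi-isometry. The group $W$ is transitive on the vertices of $T$
and fixes the common end of all descending rays. If $H=G$, then $T$ is a line.
Otherwise $T$ has infinitely many ends, all of which are limit points.
\end{proof}

\begin{lem}\label{order}
Let $H,K\le G$. Then $S_K\preceq S_H$ if and only if $H\le K$, and
$S_K\preceq S'_H$ if and only if $K=G$.
\end{lem}

\begin{proof}
The ``if'' statements follow from the inclusions $S_H\subset S_K$ and
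$S'_H\subset S_G$. For the converses, let $g_i\in A$ be the function with value
$g\in G$ at $i$ and trivial elsewhere. An element of $A$ of $S_K$-length at most
$m$ is a product of elements of the subgroups $t^jQ_Kt^{-j}$ with $|j|\le m$, so
its values at all $i<-m$ lie in $K$. Hence $\{g_i\mid i<0\}$ is $S_K$-bounded
only if $g\in K$. This set is contained in $S_H$ for every $g\in H$, and in
$S'_H$ for every $g\in G$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}(1)]
Apply Lemma~\ref{order} and its image under $\sigma$. The classes $[S_H]$ and
$[S'_H]$ with $H\in\mathbb{S}_G$ form two mutually incomparable copies of
$\mathbb{S}_G$ under reverse inclusion, and they lie strictly above
$[S_G]=[S'_G]$. Their types are given by Lemma~\ref{tree}. Finally, $[S_G]$ is
lineal, so it lies strictly above $[W]$.
\end{proof}

\section{Hyperbolic structures on the lamplighter groups}\label{lamp}

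Now let $G=\zn$ and $L_n=\zn\wre\z$. We identify $A$ with the additive group of
$\zn[x^{\pm1}]$, so that $tat^{-1}=xa$. Put $R=\zn[x]$. Then
$Q_H=R+H[x^{\pm1}]$ is an $R$-submodule of $A$.

Fix a non-trivial structure $[X]\in\cH(L_n)$. We write $|g|$ for $|g|_X$, and
\emph{bounded} means $X$-bounded. If $B,B'\subset A$ are bounded, then so are
$B+B'$ and each shift $x^jB=t^jBt^{-j}$. Our aim is to show that $[X]$ is
$[S_H]$ or $[S'_H]$ for some $H\le\zn$. Hyperbolicity is used only in the first
lemma.

\begin{lem}\label{contract}
After replacing $X$ by $\sigma(X)$ if necessary, the following hold.
\begin{itemize}[noitemsep]
\item[(a)] There is $C$ such that $|\pi(g)|\le C|g|$ for all $g\in L_n$.
\item[(b)] There is a bounded set $Q\subset A$ such that every bounded set
$B\subset A$ satisfies $x^kB\subset Q$ for all sufficiently large $k$.
\end{itemize}
\end{lem}

\begin{proof}
(a) As $L_n$ is solvable, Theorem~\ref{gromov} shows that $[X]$ is lineal or
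quasi-parabolic. So some boundary point $\xi$ has a stabilizer $V$ of index at
most two. In particular $V$ contains all squares, and hence a loxodromic
element. Let $\beta$ be the Busemann pseudocharacter of $V$ at $\xi$.

For $g\in V$ and $k\ge1$, the element $g^{2k}t^{-2k\pi(g)}$ of $V$ lies in $A$.
It therefore has finite order, and $\beta$ vanishes on it. By (B1),
\[
|2k\beta(g)-k\pi(g)\beta(t^2)|\le D\quad\text{for all }k\ge1.
\]
Thus $\beta=\tau\pi$ on $V$, where $\tau=\beta(t^2)/2$. By (B2), $\tau\ne0$, the
element $t$ is loxodromic, and $\xi$ is one of $t^{\pm\infty}$. Replacing $X$ by
$\sigma(X)$ if necessary, we may assume that $\xi=t^{-\infty}$.

For any $g\in L_n$ we have $\beta(gt^2g^{-1})=\beta(t^2)$. By (B2), the repelling
point $g\xi$ of $gt^2g^{-1}$ is therefore $\xi$. Hence $V=L_n$, and (B1) gives
(a) with $C=1/|\tau|$.

(b) Let $\Ga(L_n,X)$ be $\delta$-hyperbolic, let $M$ be given by (H1) for
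$t^{-1}$ and $s=1$, and put $r=2M+2\delta$. Let $a\in A$, and let $k\ge0$ satisfy
\begin{equation}\label{far}
|t^k|>|a|+M+2\delta.
\end{equation}
For $N\ge k$, consider a geodesic quadrilateral with vertices
$1,\,a,\,at^{-N},\,t^{-N}$. The point $at^{-k}$ is within $M$ of the side
$[a,at^{-N}]$, so it is within $M+2\delta$ of one of the other three sides. The
side $[1,a]$ is ruled out by \eqref{far}. The side $[at^{-N},t^{-N}]$ is ruled
out for large $N$ by (H2), since $a\xi=\xi$. This leaves $[1,t^{-N}]$, so by (H1)
there is $j$ with
\[
|t^jat^{-k}|=\d_X(t^{-j},at^{-k})\le r.
\]
By (a) we have $|j-k|\le Cr$, and so $|x^ka|=|t^kat^{-k}|\le Cr|t|+r$. Take $Q$
to be the set of elements of $A$ of length at most $Cr|t|+r$. Since
$|t^k|\to\infty$, inequality \eqref{far} holds for all $a$ in a given bounded set
once $k$ is large.
\end{proof}

From now on we assume (a) and (b), and fix $Q$. Note that $0\in Q$. For
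$B\subset A$, we denote by $R\cdot B$ the set of single products
$\{fb\mid f\in R,\ b\in B\}$, not the submodule that they generate.

\begin{lem}\label{horner}
If $B\subset A$ is bounded, then so is $R\cdot B$. In particular, $R$ is bounded.
\end{lem}

\begin{proof}
By (b), there is $m\ge1$ with $x^m(Q+Q)\subset Q$. For a fixed $f\in R$, the set
$fB$ lies in a finite sum of shifts of $B$, so it is bounded. Only finitely many
$f\in R$ have degree less than $m$. Hence, by (b) again, there is $k$ such that
$x^kfB\subset Q$ for all of them.

Now let $f\in R$ be arbitrary and let $b\in B$. Write
$f=f_0+x^mf_1+\dots+x^{lm}f_l$ with $\deg f_i<m$, and put $q_i=x^kf_ib\in Q$.
Horner's rule gives
\[
x^{k+m}fb=x^m\Bigl(q_0+x^m\bigl(q_1+\dots+x^m(q_l+0)\cdots\bigr)\Bigr).
\]
Reading from the inside out and using $x^m(Q+Q)\subset Q$ at each stage, we see
that this element lies in $Q$. Thus $R\cdot B\subset x^{-k-m}Q$. For the last
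assertion take $B=\{1\}$.
\end{proof}

\begin{prop}\label{bounded}
There is a subgroup $H\le\zn$ such that $Q_H$ is bounded and every bounded subset
of $A$ has a shift contained in $Q_H$.
\end{prop}

\begin{proof}
Choose $H$ minimal such that some shift $P=x^kQ$ is contained in $Q_H$. Such a
subgroup exists because $Q_{\zn}=A$. By (b), every bounded subset of $A$ has a
shift in $Q_H$, so it remains to prove that $Q_H$ is bounded. The set
$B=R\cdot P+R$ is bounded by Lemma~\ref{horner}. We claim that
\begin{equation}\label{nak}
Q_H\subset B+pQ_H\qquad\text{for every prime }p.
\end{equation}

Since $Q_{pH}=R+pQ_H$, it is enough to show that $R\cdot P$ maps onto
$Q_H/Q_{pH}$. This is trivial if $pH=H$. Otherwise $p$ divides $n$ and
$H/pH\cong\Fp$, because $H$ is cyclic. Then, as $R$-modules,
\[
Q_H/Q_{pH}\cong\Fp[x^{\pm1}]/\Fp[x].
\]
By minimality of $H$, no power of $x$ annihilates the image of $P$ in this
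quotient. So the image contains classes $x^{-j}u$ with $u\in\Fp[x]$, $u(0)\ne0$,
and $j$ arbitrarily large. Such a $u$ is invertible modulo $x^j$, so the
polynomial multiples of $x^{-j}u$ fill out $x^{-j}\Fp[x]/\Fp[x]$. These submodules
exhaust the quotient, which proves \eqref{nak}.

Let $d$ be the least positive integer for which $dQ_H=\{dq\mid q\in Q_H\}$ is
bounded. It exists because $nQ_H=0$. If $d=pe$ with $p$ prime, then \eqref{nak}
gives $eQ_H\subset eB+dQ_H$. The right side is bounded, contradicting the choice
of $d$. Hence $d=1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}(2)]
Let $[X]\in\cH(L_n)$ be non-trivial. Replace $X$ by $\sigma(X)$ if
Lemma~\ref{contract} requires it, and let $H$ be given by
Proposition~\ref{bounded}. Since $Q_H$ is $X$-bounded, $X\preceq S_H$.

Conversely, write each element of $X$ as $at^j$ with $a\in A$. By
Lemma~\ref{contract}(a) we have $|j|\le C$, so the elements $a$ that occur form an
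$X$-bounded set. This set lies in $t^{-k}Q_Ht^k$ for some $k\in\z$. Every element
of $X$ therefore has $S_H$-length at most $2|k|+1+C$, and $S_H\preceq X$.

Thus the original structure is $[S_H]$ or $[S'_H]$ for some $H\le\zn$. Together
with the trivial structure, these are exactly the structures constructed in the
proof of part (1).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
The group $\zn$ has $\nu-1$ proper subgroups, so the first assertion follows from
Theorem~\ref{main}. For the second, let $F_2=\langle a,b\rangle$, and for
$I\subset\mathbb{N}$ put
$H_I=\langle b^iab^{-i}\mid i\in\mathbb{N}\setminus I\rangle$. These are proper
subgroups. The elements $b^iab^{-i}$ freely generate a free group, so $H_J\le H_I$
if and only if $I\subset J$. Hence $I\mapsto[S_{H_I}]$ is an order embedding of the
power set of $\mathbb{N}$ into $\cH_{qp}(F_2\wre\z)$. After identifying
$\mathbb{N}$ with $\mathbb{Q}$, the Dedekind cuts give an uncountable chain.
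\end{proof}

\begin{rem}
The essential use of cyclicity is the fact that $H/pH$ has order at most $p$, in
the proof of \eqref{nak}. Some such hypothesis is needed: an example in
\cite[Section 4]{Bal} shows that $\cH(G\wre\z)$ is larger than $\cB(G)$ for
$G=\z_2\times\z_2$.
\end{rem}

\end{document}
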